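# Fibrations of the boundary of a handlebody bundle extend

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a smooth 4-manifold that fibres over the circle with handlebody fibre. We prove that a fibration of $\partial W$ over the circle extends to a smooth fibration of $W$ by handlebodies whenever it extends continuously. Hensel and Kielak proved that, under a homological hypothesis, the fibrations in one fibred face of $\partial W$ each bound some handlebody bundle. We remove that hypothesis, treat all fibred faces, and show that the original smooth 4-manifold always works. It follows that a diffeomorphism between the boundaries of two handlebody bundles extends to a diffeomorphism whenever it extends continuously.

## 1. Introduction

Manifolds are smooth and orientable, and $\mathbb T=\mathbb R/\mathbb Z$. A *fibration* of a compact manifold is a map to $\mathbb T$ that is a submersion both on the manifold and on its boundary. A *handlebody bundle* is a 4-manifold $W$ with a fibration $p\colon W\to\mathbb T$ whose fibre is a 3-dimensional handlebody $V$. Write $M=\partial W$.

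The manifold $W$ is aspherical, and $\pi_1M\to\pi_1W$ is onto. We denote the kernel by $K(W)$ and regard $H^1(W)$ as a subgroup of $H^1(M)$. By Thurston [Th], the fibred classes of $M$ are the nonzero integral classes in finitely many open rational polyhedral cones, the *fibred cones*.

### Previous results

The best result I know on extending other fibrations of $M$ is the following.

**Theorem (Hensel–Kielak [HK, Theorem 1.2]).** *Suppose $H_1(M;\mathbb Q)\to H_1(W;\mathbb Q)$ is an isomorphism. Then each primitive class in the fibred cone of $p|_M$ is represented by the boundary fibration of some handlebody bundle $W'$ with $\partial W'=M$, satisfying the same homological condition.*

Their proof constructs an abstract handlebody for each class and forms its mapping torus $W'$. It does not identify $W'$ with $W$. The Casson–Gordon theorem on fibred ribbon knots [CG] likewise produces a possibly new 4-manifold; see [LM] and, for recent developments, [AR].

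On $W$ itself, Fried's theory of cross sections [Fr], used by Baik–Kim–Wu [BKW], gives fibrations in an open cone around $[p]$. That cone depends on a choice of monodromy diffeomorphism and lies within one fibred cone of $M$. Sun [Su] recently showed that fibred classes pass from the upper to the lower end of a ribbon homology cobordism, without fibring the cobordism. Farrell's fibration theorem [Fa] requires dimension at least six.

### New results

**Theorem A.** *Let $W$ be any handlebody bundle. A fibration $f\colon\partial W\to\mathbb T$ extends to a smooth fibration of $W$ if and only if it extends to a continuous map $W\to\mathbb T$. If $f$ has connected fibres, the fibres of the extension are handlebodies.*

Thus
$$\{\text{fibred classes of }W\}=H^1(W;\mathbb Z)\cap\{\text{fibred classes of }M\}.$$
In particular, Thurston's polyhedral description holds for smooth fibrations of $W$. Under the hypothesis of Hensel and Kielak we have $H^1(W;\mathbb Z)=H^1(M;\mathbb Z)$, so every fibration of $M$, in every fibred cone, extends over the single manifold $W$.

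**Theorem B.** *Let $W,W'$ be handlebody bundles, possibly with fibres of different genera. For a diffeomorphism $\theta\colon\partial W\to\partial W'$ the following are equivalent:*

1. *$\theta$ extends to a diffeomorphism $W\to W'$;*
2. *$\theta$ extends to a continuous map $W\to W'$;*
3. *$\theta_*K(W)\subset K(W')$.*

When $\theta$ respects the given fibrations, this is a standard consequence of Laudenbach–Poénaru [LP]. In Theorem B the two fibrations may be unrelated.

**Example.** Take a diffeomorphism of a handlebody of genus $n\ge2$ that acts trivially on $\pi_1V$ and on $H_1(\partial V)$, and is pseudo-Anosov on $\partial V$ (see [HK, §4]). Then $\pi_1W=F_n\times\mathbb Z$, $b_1(W)=n+1$ and $b_1(M)=2n+1$. The Hensel–Kielak theorem does not apply, while Theorem A determines the fibred classes of $W$.

The example also shows that fibredness on the boundary cannot be replaced by finite generation of the kernel in $\pi_1W$. Let $\beta\neq0$ be an integral class of $W$ vanishing on the centre. Every rational class $[p]+r\beta$ has finitely generated kernel. Since $M$ is hyperbolic, its fibred cones contain no lines. So one of these classes lies on the boundary of a fibred cone and is not fibred.

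### Outline

We extend $f$ over each fibre of $p$ using canonical "topmost" surfaces of maximal Euler characteristic (§3). After a modification, all critical points of the extension lie in finitely many blocks. There is one block for each moment at which a rising critical value of $f|_{p^{-1}(t)\cap M}$ crosses a falling one (§4).

Each block has two possible defects, one numerical and one homological. In both cases the defects of different blocks cannot cancel and their total vanishes. It follows that every block is a product (§5).

Ordering spanning surfaces in a cyclic cover by cut-and-paste is an idea of Kakimizu [Ka], developed in [PS]. The graphic is Cerf's [C2]. The use of connected sublevel sets comes from Bieri–Neumann–Strebel theory [BNS].

## 2. Standard tools

"$\pi_1$-injective" always means on every component. A surface is *incompressible* if it is $\pi_1$-injective and has no sphere components; all discs count. Cutting an irreducible 3-manifold along a two-sided incompressible surface gives irreducible, $\pi_1$-injective pieces. Gluing irreducible manifolds along incompressible boundary subsurfaces gives an irreducible manifold. A connected irreducible 3-manifold with nonempty boundary is aspherical. We round corners without comment.

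We use the following results. The first three are from Waldhausen [Wa, 5.4, 5.5, 3.2, 3.5], and hold smoothly by [C1].

- **(W1)** In a compact irreducible 3-manifold, connected incompressible surfaces with nonempty boundary that are homotopic rel boundary are ambient isotopic rel the boundary of the manifold. If their interiors are disjoint, they cobound a product.
- **(W2)** A connected incompressible surface in $\Sigma\times I$ with nonempty boundary contained in $\Sigma\times0$ is parallel into $\Sigma\times0$.
- **(W3)** A diffeomorphism of $\Sigma\times I$ that is the identity on $\Sigma\times0\cup\partial\Sigma\times I$ is isotopic rel boundary to a level-preserving one.
- **(H)** A compact connected irreducible 3-manifold with nonempty boundary is a handlebody if its group is free, or if its boundary is connected and $\pi_1$-surjective. A diffeomorphism between boundaries of handlebodies extends if it carries $\ker(\pi_1\partial V\to\pi_1V)$ into the corresponding kernel. These follow from the loop theorem and Dehn's lemma; see [He1].
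- **(LP)** Every diffeomorphism between the boundaries of two copies of $\natural^n(S^1\times D^3)$ extends to a diffeomorphism [LP, C1]. The product of a handlebody and an interval is such a manifold.
- **(R)** Fundamental groups of compact 3-manifolds are residually finite, by [He2] and geometrization. Hence their surjective endomorphisms are injective.

## 3. Topmost surfaces

Fix a handlebody $V$ and a smooth map $h\colon\partial V\to\mathbb T$ that extends to $V$. Pull back $\mathbb R\to\mathbb T$ by an extension. This gives a possibly disconnected cover $H\to V$, a proper height function on $H$, and a deck transformation $\tau$ raising height by $1$. Write $\tilde h$ for the height on $\partial H$.

The components of $H$ are irreducible and have free fundamental groups. Every compact subset lies in a $\pi_1$-injective disjoint union of compact handlebodies, so (W1) applies in $H$. Every closed connected surface in the interior bounds a unique compact region missing $\partial H$. Unless stated otherwise, isotopies fix $\partial H$.

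### Fillings

A *lower set* in $H$, or in $\partial H$, is a codimension-zero submanifold, closed as a subset, that contains all sufficiently low points and no sufficiently high points. An example is $A_s=\{\tilde h\le s\}$, for a regular value $s$. Write $X<Y$ if $X$ lies in the interior of $Y$, in the topology of $H$ or $\partial H$ respectively. For $X\subset Y$, put $[X,Y]=\overline{Y\setminus X}$.

A *filling* of a lower set $A\subset\partial H$ is a lower set $X\subset H$ with $X\cap\partial H=A$ whose frontier $\Sigma(X)$ is a properly embedded surface without closed components. Put
$$e(X)=\chi(\Sigma(X)),\qquad e(A)=\max\{e(X):X\text{ fills }A\}.$$
Call $X$ *optimal* if $e(X)=e(A)$. The maximum exists because $e(X)$ is at most the number of components of $\partial A$.

If $H$ is cut along disjoint frontiers of fillings, every piece meets $\partial H$. Hence fillings $X,X'$ of $A<A'$ with disjoint frontiers satisfy $X<X'$.

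For a lower set $Y\subset H$ with properly embedded frontier, let $\langle Y\rangle$ be the filling obtained by deleting the closed components of the frontier. This changes $Y$ only in the compact regions they bound. If every component of $Y$ meets $\partial H$, these regions are complementary to $Y$ and are added to it. If every component of $H\setminus Y$ meets $\partial H$, they are components of $Y$ and are removed.

**Lemma 3.1.** *Optimal fillings have incompressible frontier. Each $A$ has finitely many optimal fillings up to isotopy.*

*Proof.* An essential compression raises Euler characteristic by $2$. Any closed component it creates has positive genus, so deleting that component does not lower Euler characteristic. This proves the first claim.

Lift a complete meridian disc system of $V$, chosen transverse to the image of $\partial A$. It cuts $H$ into balls. Isotope an incompressible frontier to meet the discs only in arcs. It then meets the balls in discs, so its isotopy class is determined by the arcs. There are finitely many ways to pair their prescribed endpoints. ∎

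Let $X,X'$ be fillings of $A,A'$ with incompressible frontiers, where $\partial A$ and $\partial A'$ are transverse. Call the pair *tight* if the frontiers are transverse and no circle of intersection bounds a disc in either. The usual innermost disc isotopies make a pair tight, reducing the number of circles. They avoid the frontier of any filling whose frontier misses both surfaces, since an interior ball cannot contain a component of that frontier.

The intersection cuts the two frontiers into *patches*. For a tight pair, a closed surface made of patches contains no disc patch. It therefore has $\chi\le0$, with equality only if all its patches are annuli.

Define
$$X\wedge X'=\langle X\cap X'\rangle,\qquad X\vee X'=\langle X\cup X'\rangle .$$
The first is a union of components of $X\cap X'$, and the second contains $X\cup X'$. The frontiers of $X\cap X'$ and $X\cup X'$ together form the cut-and-paste sum of $\Sigma(X)$ and $\Sigma(X')$. Cut-and-paste preserves Euler characteristic, so for tight pairs
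$$e(X\wedge X')+e(X\vee X')\ge e(X)+e(X').$$
Taking optimal fillings gives
$$e(A\cap A')+e(A\cup A')\ge e(A)+e(A'). \tag{1}$$
It also gives the following.

**Lemma 3.2.** *Suppose equality holds in (1), as it does when $A<A'$. If $X,X'$ are optimal and tight, then $X\wedge X'$ and $X\vee X'$ are optimal, and all deleted components are tori made of annular patches.* ∎

We also use these operations when $A=A'$, after first shrinking one filling slightly. This is harmless: adding a collar to a lower set of $\partial H$ is realized by an ambient isotopy of $H$ that moves the boundary.

### Tops

Call an optimal filling of $A$ a *top* if every optimal filling of $A$ can be isotoped into it. Tops exist: apply $\vee$ successively to representatives of the finitely many isotopy classes.

**Lemma 3.3.** *Let $X$ be a top of $A$.*

*(a) Let $X'\supset X$ be an optimal filling of $A$, or of $A$ plus a collar. Enlarge $X'$ slightly, if necessary, so that the frontiers have disjoint interiors. Then $[X,X']$ is a product $\Sigma(X)\times I$, pinched along $\partial A$ in the first case. In particular, $X'$ is a top, and the top of $A$ is unique up to isotopy.*

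*(b) Let $Y$ be an optimal filling of a lower set $A'<A$. We can achieve $Y<X$ by isotoping either one of $X,Y$. If $X_-<X,Y<X_+$ for fillings $X_\pm$, the isotopy can be supported between $X_-$ and $X_+$.*

*Proof.* (a) The second case reduces to the first by pushing the collar into $H$. In the first case, choose an isotopic copy $X''\subset X$ of $X'$, with the interiors of all three frontiers disjoint. By (W1), corresponding components of $\Sigma(X'')$ and $\Sigma(X')$ cobound products. Such a product meets $\partial H$ only along the common boundary curves, so it contains no other component of these two frontiers. The products therefore make up $[X'',X']$. By (W2), the part of $\Sigma(X)$ in each product is parallel to its ends.

(b) Make the pair tight. By Lemma 3.2 and (a), $X\vee Y$ is $X$ with a product added. Compressing this product into $X$ carries $Y$ into the interior of $X$. The inverse ambient isotopy moves $X$ instead. Every region used lies between $X_-$ and $X_+$. ∎

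**Lemma 3.4.** *For a regular value $s$, the set $A=A_s$ has a top $X$ with $X<\tau X$.*

*Proof.* Call a filling of $A$ *ordered* if $X<\tau X$; equivalently, its frontier embeds in $V$. Ordered fillings exist: take a regular sublevel set of an extension of $h$ and delete closed frontier components.

Choose an ordered $X$ maximizing $e(X)$. Compressing in $V$, as in Lemma 3.1, shows that its frontier is incompressible. We claim that $X$ is optimal.

Let $Y$ be optimal, and make it tight with all the disjoint translates $\tau^k\Sigma(X)$. Choose $N$ with $\tau^{-N}X<Y<\tau^NX$, and put
$$Y_k=\big\langle (Y\cap\tau^{k+1}X)\cup\tau^kX\big\rangle,\qquad -N\le k<N .$$
Each $Y_k$ fills $\tau^kA$ or $\tau^{k+1}A$, and lies between $\tau^kX$ and $\tau^{k+1}X$. After pushing the interior of its frontier into this slab, it is a translate of an ordered filling. Before closed components are deleted, the frontiers of the $Y_k$ form the cut-and-paste sum of $\Sigma(Y)$ with the surfaces $\tau^k\Sigma(X)$, $|k|<N$. Hence
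$$2N\,e(X)\ \ge\ \sum_k e(Y_k)\ \ge\ e(Y)+(2N-1)e(X),$$
which proves the claim.

Now choose an ordered optimal $X$, a top $Y$, and $b\ge1$ with $Y<\tau^bX$, so that $b$ is least possible. Make $Y$ tight with $\tau^{b-1}X$ inside $\tau^bX$, and set
$$X'=\tau^{1-b}(Y\vee\tau^{b-1}X).$$
This is an optimal filling of $A$. It is ordered, since $X'<\tau X\subset\tau X'$, and it satisfies $Y\subset\tau^{b-1}X'$. If $b\ge2$, a slight enlargement of $X'$ contradicts minimality. So $b=1$, and $X'$ is a top by Lemma 3.3(a). ∎

Let $J\subset\mathbb T$ be a finite union of closed arcs of regular values of $h$. An extension $g\colon V\to\mathbb T$ of $h$ is *$J$-adapted* if $J$ consists of regular values of $g$, and $\{\tilde g\le s\}$ is a top of $A_s$ for every $s$ lying over $J$. Here $\tilde g$ is the lift extending $\tilde h$. By Ehresmann's theorem, adaptedness persists under small perturbations of $(g,h)$ and small enlargements of $J$.

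**Proposition 3.5.** *(a) $J$-adapted extensions exist.*

*(b) Let $h_r$, $0\le r\le1$, be a smooth path of maps for all of which $J$ consists of regular values. Any $J$-adapted extensions $g_0,g_1$ of $h_0,h_1$ are joined by a path of $J$-adapted extensions of the $h_r$.*

*Proof.* (a) Let $E$ be a nonempty finite set of regular values containing the endpoints of $J$. Start with Lemma 3.4 and insert further tops using Lemma 3.3(b). This gives tops $X_s$, for all $s$ over $E$, with
$$X_s<X_{s'}\quad(s<s'),\qquad X_{s+1}=\tau X_s .$$
Let $s<s'$ be consecutive values. If $[s,s']$ lies over $J$, then $[X_s,X_{s'}]$ is a product by Lemma 3.3(a), and we extend $\tilde h$ by a product projection. Otherwise, extend it by any function that equals $s,s'$ on the two frontiers, is regular there, and takes values in $(s,s')$ elsewhere. Do this smoothly and equivariantly.

(b) We may assume $J$ is nonempty, since otherwise linear interpolation of lifts suffices. Enlarge $J$ slightly, so that the agreements below hold over a neighbourhood of the original set. After precomposing with an isotopy of $V$ that moves the boundary, we may assume that $h_r^{-1}(J)$ and the restriction of $h_r$ to it are independent of $r$. Take a nonempty finite set $E\subset J$ containing its endpoints.

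By uniqueness of tops, the level surfaces of $g_0$ and $g_1$ over $E$ are componentwise homotopic rel boundary in $V$. Apply (W1) to one component at a time, cutting along the components already matched. The pieces are aspherical and $\pi_1$-injective, so the remaining components are still homotopic rel boundary in them. Thus an isotopy rel $\partial V$ matches all these surfaces. By (W3), a further isotopy makes $g_0$ and $g_1$ agree on their common preimage of $J$.

On each remaining piece of $V$, both maps take values in the same complementary arc of $J$, as do the boundary maps $h_r$. That arc is convex, so we can interpolate in it with the prescribed boundary values. ∎

## 4. Confining the critical points

Let $f\colon M\to\mathbb T$ be a fibration that extends continuously to $W$. We may assume that its fibres are connected. Indeed, $f$ lifts through a finite cover of $\mathbb T$ to such a fibration, and its extension lifts too, because $\pi_1M\to\pi_1W$ is onto.

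Two fibrations of $M$ joined by a path of fibrations differ by a diffeomorphism isotopic to the identity, and this diffeomorphism extends over $W$. We are therefore free to deform $f$ through fibrations.

### The graphic

Let $\phi=(p,f)\colon M\to\mathbb T^2$, with horizontal coordinate $t$ and vertical coordinate $s$. Let $G$ be its set of critical values. After a small perturbation, the restrictions of $f$ to the fibres of $p|_M$ form a generic one-parameter family [C2]. Thus $G$ is a finite union of branches $s=v(t)$, meeting at finitely many cusps and transverse double points. These have distinct $t$-coordinates. By adding a small function of $t$ to $f$, we give them distinct $s$-coordinates as well.

At a critical point of $\phi$ we have $df=\lambda\,dp$. The image of $d\phi$ is the tangent line to the corresponding branch, and has slope $\lambda$. Since $f$ is a submersion, **the slope is never zero**.

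Call a double point *mixed* if its two slopes have opposite signs. Near any other point of $G$, including a cusp, all slopes have one sign $\sigma\in\{\pm1\}$.

**Lemma 4.1.** *For any open neighbourhood $\nu$ of $G$, there is a smooth extension $g\colon W\to\mathbb T$ of $f$ such that each $(t,s)\notin\nu$ is a regular value of $\Phi=(p,g)$, and its preimage is the projection to $p^{-1}(t)$ of the frontier of a top.*

*Proof.* Subdivide the $t$-circle finely. Then $\mathbb T^2\setminus\nu$ is covered by sets $[t_i,t_{i+1}]\times J_i$ disjoint from $G$, with each $J_i$ a finite union of closed arcs. On $p^{-1}(t_i)$ choose a $(J_{i-1}\cup J_i)$-adapted extension. Join these over $[t_i,t_{i+1}]$ through $J_i$-adapted extensions, using Proposition 3.5. Adaptedness is open, so the result can be smoothed in $t$ relative to $M$. ∎

We have no control of $\Phi$ over $\nu$, except that its first coordinate is a submersion. The next lemma lets us use only that coordinate there, away from the mixed points.

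**Lemma 4.2.** *There are a submersion $\psi\colon\mathbb T^2\to\mathbb T$ and discs $\Delta_z$ around the mixed points $z$ with these properties.*

*(a) The map $\psi\circ\phi$ is joined to $f$ through fibrations.*

*(b) Near each point of $G\setminus\bigcup_z\operatorname{int}\Delta_z$, the function $\psi$ depends only on $t$.*

*(c) Each $\Delta_z$ is a curvilinear rectangle foliated by level arcs of $\psi$. Its sides are vertical segments missing $G$, near which $\psi=s$. It meets $G$ in the two branches through $z$, each running from its bottom to its top. The intervals $\psi(\Delta_z)$ are disjoint.*

*Proof.* We use a standard cutoff. Suppose $u$ vanishes on a point or curve $Q$. There are cutoffs $\rho$, equal to $1$ near $Q$ and with arbitrarily thin support, for which $|u\,d\rho|$ is arbitrarily small: take a function of the distance $r$ to $Q$ with $|r\rho'(r)|$ small.

Around each mixed point $z=(t_z,s_z)$ fix a small rectangle
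$$|t-t_z|\le a,\qquad |s-s_z|\le2b,$$
with $b\ll a$. It meets $G$ only in two branches running from bottom to top. Choose the vertical ranges of these rectangles to be disjoint.

At each cusp or unmixed double point $(t_0,s_0)$, use the cutoff to replace $s$ locally by $s_0+\sigma(t-t_0)$. Call the result $\psi_1$. Where it was changed, its differential is arbitrarily close to the segment between $ds$ and $\sigma\,dt$. So $d\psi_1$ is positive on the upward tangent vector of every branch.

Near $G$, away from the mixed points, let $w$ be the function that locally depends only on $t$ and agrees with $\psi_1$ on $G$. Explicitly, $w(t,s)=\psi_1(t,v(t))$ near a branch, and $w=\psi_1$ near cusps and unmixed double points. Then $dw$ is a positive multiple of $\sigma\,dt$.

Fix a function $\kappa$ with values in $[0,1]$ that vanishes near the mixed points and equals $1$ outside their $b/2$-neighbourhoods. Put
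$$\psi=\psi_1+\rho\,\kappa\,(w-\psi_1),$$
where $\rho$ is a cutoff as above along the branches. This gives (b).

Wherever a change was made, $d\psi$ is arbitrarily close to a convex combination of $ds$, $\sigma\,dt$ and $dw$. It is therefore positive on the vector $(\sigma,1)$, and on the upward tangent vectors of $G$. The same holds along the linear homotopy from $s$ to $\psi$. Each map in this homotopy thus has differential that is nonzero everywhere, and nonzero on the image of $d\phi$. This gives (a).

Finally, let $\Delta_z$ be the part of the chosen rectangle where $|\psi-s_z|\le b$. On that rectangle, $\psi$ is a submersion uniformly close to $s$, and equals $s$ on $G$ and near the sides. This gives (c). ∎

At each mixed point also choose a small tall rectangle
$$R_z=[t_z-\delta,t_z+\delta]\times[s_z-\epsilon,s_z+\epsilon],\qquad\delta\ll\epsilon .$$
The four half-branches leave $R_z$ through its vertical sides. The curve $\partial\Delta_z$ also crosses each half-branch once, and does so vertically, by (b).

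We can isotope $\Delta_z$ to $R_z$ through discs with this property. To do so, slide the four short vertical crossing segments along the half-branches, and move the connecting arcs within the four sectors. We take the sides of $\Delta_z$ to short segments at the middle of the sides of $R_z$.

Now choose $\nu$ so thin that:

- $\psi$ locally depends only on $t$ near every point of $\bar\nu\setminus\bigcup_z\operatorname{int}\Delta_z$;
- throughout these isotopies, the boundary curves are vertical wherever they meet $\bar\nu$, and all corners and the images of the sides of $\Delta_z$ miss $\bar\nu$.

Take $\Phi$ from Lemma 4.1 and define
$$F=\psi\circ\Phi\colon W\to\mathbb T .$$
Over the complement of $\nu$, this is a composite of submersions. Over $\nu\setminus\bigcup_z\operatorname{int}\Delta_z$, it is locally a function of $p$ with nonzero derivative. Also, $F|_M$ is a fibration. Hence all critical points of $F$ lie in the interiors of the *blocks*
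$$B_z=\Phi^{-1}(\Delta_z).$$
Let $Z_z^-$ and $Z_z^+$ be the preimages of the bottom and top of $\Delta_z$. By Ehresmann's theorem, the rest of $\partial B_z$ is a product $\partial Z_z^-\times\psi(\Delta_z)$, on which $F$ is the projection.

### The structure of a block

Drop the subscript $z$. Both $\Phi$ and $\phi$ are transverse to every vertical arc, because $p$ is a fibration. They are therefore transverse to the boundary curves throughout the isotopy from $\Delta$ to $R$. So $B\cong\Phi^{-1}(R)$, and $Z^\mp$ correspond, up to collars, to the preimages of the lower and upper halves of $\partial R$.

The horizontal edges of $R$ miss $\nu$. Trivialize $p$ over $[t_z-\delta,t_z+\delta]$ so that the level surfaces over these edges are constant. In the cover $H$ of the fibre we obtain tops
$$X_0<X_L,\,X_R<X_1\qquad\text{of lower sets}\qquad A_0<A_L,\,A_R<A_1 .$$
They correspond to the bottom edge, the midpoints of the left and right sides, and the top edge. Then
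$$
\begin{aligned}
B&\cong[X_0,X_1]\times I,\\
Z^-&\cong[X_0,X_L]\cup_{\Sigma(X_0)}[X_0,X_R],\\
Z^+&\cong[X_L,X_1]\cup_{\Sigma(X_1)}[X_R,X_1].
\end{aligned}\tag{2}
$$
The unions are abstract gluings. Up to homotopy, the maps $Z^\pm\to B\simeq[X_0,X_1]$ are the inclusions on each half.

By (H), $[X_0,X_1]$ is a disjoint union of handlebodies. So $B$ is aspherical and $\pi_1$-injective in $W$. The manifolds $Z^\pm$ are irreducible and have no closed components, so they are aspherical too.

At time $t_z$ there are two nondegenerate critical points on the level $s_z$. Thus $A_1$ is a regular neighbourhood of $A_0$ together with two disjoint descending discs. Since the double point is mixed, $A_L$ is a regular neighbourhood of $A_0$ and one of these discs, and $A_R$ is a regular neighbourhood of $A_0$ and the other.

Isotope $X_L$ and $X_R$ between $X_0$ and $X_1$, this time moving the boundary, to make these neighbourhoods thin and their boundaries transverse. This changes the maps in (2) only by homotopies, and gives
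$$A_L\cap A_R=A_0\text{ plus a collar},\qquad A_1=(A_L\cup A_R)\text{ plus a collar}.\tag{3}$$

### Level sets

Call $c\in\mathbb R$ *good* if its image in $\mathbb T$ lies in the interior of no $\psi(\Delta_z)$. Lift $F$ to a real function on its infinite cyclic cover. Let $Z_c$ and $W_{[c,d]}$ be the preimages of $c$ and $[c,d]$. We record two facts.

**(L1)** *For good $c<d$, the space $W_{[c,d]}$ is obtained from $Z_c$, up to homotopy, by successively attaching copies of blocks $B_z$ along $Z_z^-$.*

Indeed, the closure of the complement of $B_z$ in $F^{-1}(\psi(\Delta_z))$ is a product over $\psi(\Delta_z)$. Between these intervals $F$ has no critical points.

**(L2)** *For good $c$, every component of $Z_c$ has nonempty boundary. Hence $Z_c$ is connected.*

Indeed, $Z_c$ is the $\Phi$-preimage of a curve that is vertical in $\nu$. It is thus a union of surfaces without closed components and of pieces of fibres of $p$ cut along such surfaces. Every component of each of these meets $M$. Finally, $\partial Z_c$ is a fibre of $F|_M$, and so is connected.

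## 5. The blocks are products

**Lemma 5.1.** *For every block, $e(A_0)+e(A_1)=e(A_L)+e(A_R)$.*

*Proof.* A compact 3-manifold has half the Euler characteristic of its boundary. So for fillings $X<X'$ of $A<A'$,
$$2\chi([X,X'])=e(X)+e(X')+\chi([A,A']).$$
By (3), $\chi([A_0,A_1])=\chi([A_0,A_L])+\chi([A_0,A_R])$. Substituting in (2) gives
$$2\big(\chi(B)-\chi(Z^-)\big)=e(A_0)+e(A_1)-e(A_L)-e(A_R).$$
This is nonnegative by (1) and (3). On the other hand, (L1) gives
$$\sum_z\big(\chi(B_z)-\chi(Z_z^-)\big)=\chi(W_{[c,c+1]})-\chi(Z_c)=\chi(W)=0 .$$
So every term vanishes. ∎

**Lemma 5.2.** *The inclusion $Z^-\to B$ is $\pi_1$-injective.*

*Proof.* The abstract union $X_L\cup_{X_0}X_R$ is obtained by gluing $X_0$ to $Z^-$ along the $\pi_1$-injective surface $\Sigma(X_0)$. So $Z^-$ is $\pi_1$-injective in it, and it suffices to prove that
$$X_L\cup_{X_0}X_R\longrightarrow H$$
is $\pi_1$-injective.

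This assertion is unchanged by isotopies of $X_R$ fixing $X_0$. Use such an isotopy to make the frontiers of $X_L$ and $X_R$ transverse, with as few intersection circles as possible. The pair is then tight.

By Lemma 5.1 and (3), Lemma 3.2 applies. So $X_L\wedge X_R$ and $X_L\vee X_R$ are optimal, and every closed frontier component of $X_L\cap X_R$ or $X_L\cup X_R$ is a torus. Such a torus consists of annuli lying alternately in $\Sigma(X_L)$ and $\Sigma(X_R)$, whose cores are essential in $H$. It is compressible, since $H$ has free fundamental groups, and it does not lie in a ball. It therefore bounds a solid torus. This solid torus is $\pi_1$-injective in $H$, since it contains a curve of infinite order.

*The frontier of $X_L\cup X_R$ has no closed component.* Suppose it has one, bounding a solid torus $N$ complementary to $X_L\cup X_R$. The frontier of $X_L\cup N$ is obtained from $\Sigma(X_L)$ by replacing annuli with annuli. It is made of patches, so has no sphere components. Hence $\langle X_L\cup N\rangle$ is an optimal filling of $A_L$ containing $X_L\cup N$.

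Since $X_L$ is a top, Lemma 3.3(a) puts $N$ inside a product $\Sigma(X_L)\times I$ attached to $X_L$. By (W2), an annulus of $\partial N\cap\Sigma(X_R)$ is parallel into $\Sigma(X_L)$ in that product. Push the region of parallelism across $\Sigma(X_L)$. This isotopy of $X_R$ fixes $X_0$, removes at least two intersection circles, and creates none. That contradicts minimality.

Consequently $X_L\cup X_R=X_L\vee X_R$ is optimal, and so is $\pi_1$-injective in $H$. Moreover,
$$X_L\cap X_R=P\sqcup T_1\sqcup\dots\sqcup T_m ,$$
where $P=X_L\wedge X_R$ and the $T_i$ are $\pi_1$-injective solid tori. The optimal filling $P$ contains the top $X_0$. By (3) and Lemma 3.3(a), $X_0\to P$ is a homotopy equivalence.

Thus $X_L\cup X_R$ is, up to homotopy, a graph of spaces with $\pi_1$-injective edge maps. Its vertex spaces are the components of $X_L$ and of $X_R$, and its edge spaces are the components of their intersection. Deleting the edges $T_i$ leaves $X_L\cup_PX_R\simeq X_L\cup_{X_0}X_R$. The fundamental group of a connected subgraph of groups injects, which proves the lemma. ∎

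**Lemma 5.3.** *The inclusion $Z^-\to B$ is a homotopy equivalence.*

*Proof.* Let $\widehat W$ be the universal cover of $W$, and let $\widehat W_c$ be the sublevel set of the lift of $F$ at a good value $c$.

First, $\widehat W_c$ is connected. The boundary $\partial\widehat W$ is connected, because $\pi_1M\to\pi_1W$ is onto. It is a bundle over $\mathbb R$, so its sublevel sets are connected. Every component of $\widehat W_c$ meets the level $c$, and hence meets $\partial\widehat W$ by (L2). This proves connectedness, and so
$$H_1(\widehat W,\widehat W_c)=0 .$$

Let $\widehat B$ be a component of the preimage of a block, and let $\widehat Z$ be the preimage of $Z^-$ in it. The space $\widehat B$ is contractible. By Lemma 5.2, so is each component of $\widehat Z$. Also $\widehat Z$ is nonempty: each component of $B$ meets $M$, so it meets the product part of $\partial B$, and hence $Z^-$. Therefore
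$$H_k(\widehat B,\widehat Z)=0\quad(k\ne1),\qquad H_1(\widehat B,\widehat Z)=\widetilde H_0(\widehat Z).$$

By (L1), excision and induction, $H_2(\widehat W_{d'},\widehat W_d)=0$ for all good $d<d'$. Passing to the direct limit gives $H_2(\widehat W,\widehat W_d)=0$.

Now let $[c,d]$ be a lift of $\psi(\Delta_z)$. In the exact sequence
$$H_2(\widehat W,\widehat W_d)\to H_1(\widehat W_d,\widehat W_c)\to H_1(\widehat W,\widehat W_c)$$
the outer terms vanish. The middle term is the direct sum of the groups $\widetilde H_0(\widehat Z)$ over the components $\widehat B$ lying between these levels. Hence each $\widehat Z$ is connected. So $Z^-\to B$ is bijective on components and on fundamental groups, and both spaces are aspherical. ∎

**Lemma 5.4.** *The inclusion $Z^+\to B$ is $\pi_1$-injective.*

*Proof.* By Lemma 5.3 and (L1), $Z_c\to W_{[c,d]}$ is a homotopy equivalence for all good $c<d$. The part $M_{[c,d]}$ of $W_{[c,d]}$ lying over $M$ is a product. Thus
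$$(Z_c,\partial Z_c)\to(W_{[c,d]},M_{[c,d]})$$
is a homotopy equivalence of pairs. Restricting a homotopy inverse gives a map
$$r_{d,c}\colon(Z_d,\partial Z_d)\to(Z_c,\partial Z_c).$$
It has degree one, since the two level sets are homologous rel $M_{[c,d]}$. So it is onto on fundamental groups.

Let $[c,d]$ be a lift of $\psi(\Delta_z)$. We obtain surjections
$$\pi_1Z_{c+1}\to\pi_1Z_d\to\pi_1Z_c\cong\pi_1Z_{c+1}.$$
By (R), they are isomorphisms. Hence $Z_d\to W_{[c,d]}$ is $\pi_1$-injective.

The submanifold $Z^+\subset Z_d$ is cut out by two fibres of $\Phi$ over points outside $\nu$. These surfaces are $\pi_1$-injective in $W$, hence in $Z_d$. So $Z^+\to Z_d\to W_{[c,d]}$ is $\pi_1$-injective, and this map factors through $B$. ∎

**Proposition 5.5.** *There is a submersion $B\to\psi(\Delta)$ that agrees with $F$ near $\partial B$.*

*Proof.* Work on one component of $B$, keeping the same notation, and write $\psi(\Delta)=[c,d]$. By (2), $B\cong\natural^n(S^1\times D^3)$ for some $n$.

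By Lemma 5.3 and (H), $Z^-$ is a connected handlebody. The product part of $\partial B$ identifies $\partial Z^+$ with $\partial Z^-$. Since $Z^+$ has no closed components, it is connected. By Lemma 5.4 and (H), it is a handlebody too.

Under this identification, the kernels of $\pi_1\partial Z^\pm\to\pi_1Z^\pm$ agree, since both equal the kernel of the map to $\pi_1B$. By (H), the identification extends to a diffeomorphism $Z^+\to Z^-$. We obtain a diffeomorphism
$$\partial B\to\partial\big(Z^-\times[c,d]\big)$$
carrying $F$ to the projection.

Since $F$ has no critical points near $\partial B$, this extends to a level-preserving diffeomorphism between neighbourhoods of the boundaries. To construct it, use a gradient-like flow tangent to the product part of $\partial B$. Apply (LP) to the complements of smaller collars. This gives a diffeomorphism $B\to Z^-\times[c,d]$ that is level-preserving near the boundary. Its second coordinate is the required submersion. ∎

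## 6. Proofs of the theorems

**Proof of Theorem A.** Necessity is clear. For sufficiency, construct $F$ as in §4 and replace it on each block using Proposition 5.5. The result is a fibration of $W$ that restricts to $\psi\circ\phi$ on $M$. By Lemma 4.2(a), an isotopy supported in a collar of $M$ turns it into a fibration extending $f$.

Suppose $f$ has connected fibres, and let $Z$ be a fibre of an extending fibration. The infinite cyclic cover of $W$ is $Z\times\mathbb R$, so $Z$ is connected and aspherical. It is irreducible by the Poincaré conjecture, proved by Perelman. Its boundary is connected. The surjection $\pi_1M\to\pi_1W$ restricts to a surjection between the kernels of the two maps to $\mathbb Z$, which is the map $\pi_1\partial Z\to\pi_1Z$. By (H), $Z$ is a handlebody. ∎

**Proof of Theorem B.** Clearly (1) implies (2), and (2) implies (3). Assume (3), and let $p'$ be the given fibration of $W'$, with fibre $V'$.

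The fibration $f=p'\circ\theta$ of $\partial W$ kills $K(W)$, so it extends continuously to $W$. By Theorem A it extends to a fibration with a handlebody fibre $Z$, where $\theta(\partial Z)=\partial V'$. Since $V'$ is $\pi_1$-injective in $W'$, condition (3) shows that $\theta$ carries $\ker(\pi_1\partial Z\to\pi_1Z)$ into $\ker(\pi_1\partial V'\to\pi_1V')$.

By (H), $\theta|_{\partial Z}$ extends to a diffeomorphism $Z\to V'$. Hence $\theta$ extends to a diffeomorphism between regular neighbourhoods of $\partial W\cup Z$ and $\partial W'\cup V'$. Their complements are $Z\times I$ and $V'\times I$, and the diffeomorphism extends over these by (LP). ∎
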